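\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Isoperimetric profiles of pocket extensions and rooted gluings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saloff-Coste and Zheng determined the isoperimetric and spectral profiles of the groups obtained by gluing Cayley graphs at one point, and in particular those of the pocket extension of a group. We give a short, self-contained proof of their theorem. A single argument treats every $L^p$-profile, $1\le p<\infty$, and arbitrary symmetric measures, with explicit constants.
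\end{abstract}

\section{Introduction}

\subsection{Some history}
By the theorems of F\o lner \cite{Fol} and Kesten \cite{Kes}, a finitely generated group is amenable exactly when its isoperimetric profile, or equivalently its spectral profile, tends to zero. The rate of decay is a finer invariant, closely tied to the return probability of random walks. Upper bounds on a profile come from test functions. Lower bounds must account for all functions, and are usually much harder.

For wreath products, the sharp $L^1$ lower bound is due to Erschler \cite{Ers}. Starting from a set with small boundary, she builds a graph of lamp configurations, extracts a subgraph of large minimal degree by an edge removal lemma, and shows that this subgraph has many vertices. Rau \cite{Rau} gave a slightly simplified account, and Erschler and Zheng \cite{EZ} adapted the scheme to other groups. Stankov \cite{Sta} obtained exact results for lamplighters over $\mathbb Z$ by bounding the number of edges in configuration graphs. The $L^2$ version of Erschler's inequality was deduced from the $L^1$ version in \cite{SZ16}, by comparison with auxiliary spread-out measures.

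Saloff-Coste and Zheng \cite{SZ} carried both steps over to groups in which markers are permuted, instead of lamps being switched. Theirs is the only earlier proof we know of the theorem discussed here. The later work of Correia and Dumoncel \cite{CD} on the related lampshuffler groups draws its isoperimetric inequalities from Erschler's, through lamplighter subgraphs.

\section{The profiles of a pocket extension}
Let $G$ be an infinite finitely generated group. Its pocket extension $G_\circledast$ is the group of permutations of $G\cup\{*\}$ generated by the left translations of $G$ and the transposition $(*,\id)$. The main theorem of \cite{SZ} states that, for $p=1,2$,
\begin{equation}\label{main}
\Lambda_{p,G_\circledast}(v)\simeq \Lambda_{p,G}(L(v)),\qquad L(v)=\frac{\log(1+v)}{\log(1+\log(1+v))}.
\end{equation}
It is a special case of a lower and an upper bound for the gluing of any finite number of Cayley graphs, equipped with arbitrary symmetric measures \cite[Theorems 4.7--4.9]{SZ}. We prove these general statements.

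The difficulty lies in the lower bound, and our argument for it runs as follows. Take a function $f$ supported on at most $n!$ points. A count of walks produces a set $A$ that has at most $2n$ points in each coset of $G$ and meets every transposition edge inside the support of $f$. Because $A$ meets these edges, $f$ is controlled by its restriction to $A$ and its gradient. Because $A$ is small in each coset, that restriction is controlled by the profile of $G$.

The decomposition into cosets and the use of minimal degrees come from \cite{Ers}. The idea of following one marker comes from \cite[Lemma 4.14]{SZ}, and our test function is a reformulation of the one in \cite{SZ}. We also use two classical devices, the degeneracy ordering of a graph \cite{SW} and the truncation of a function \cite{Gri,BCLS}. What is new is the set $A$, which lets these devices act directly on an arbitrary $f$. It replaces the analysis of satisfactory vertices, the edge removal lemma, the reduction to cyclic factors of order $2$ or $3$, and the whole passage from $p=1$ to $p=2$ through \cite{SZ16} and Cheeger's inequality. No commutator computation is needed.

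The bounds proved in \cite{SZ}, like ours, give (\ref{main}) with constant factors in front of $L(v)$. To remove these factors, one needs to know that the profile of $G$ is doubling. This point is not discussed in \cite{SZ}. We settle it in Section \ref{sec-doubling}, which is used for nothing else.

\section{Preliminaries}

\subsection{Gluing at the identity}
Let $\Gamma_1,\dots,\Gamma_\ell$, $\ell\ge2$, be non-trivial finitely generated groups. We assume that $\Gamma_i$ is infinite for $i\le\ell'$ and finite for $i>\ell'$, where $\ell'\ge1$. Let $X$ be the union of the sets $\Gamma_i$, with all identity elements identified to one point $o$. Each $\Gamma_i$ acts on $X$, by left multiplication on its own copy and trivially elsewhere. The \emph{rooted gluing} $\Gamma$ is the group of permutations of $X$ generated by these actions. The choice $\ell=2$, $\Gamma_1=G$, $\Gamma_2=\mathbb Z/2\mathbb Z$ gives $\Gamma=G_\circledast$.

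Each $\Gamma_i$ carries a symmetric probability measure $\mu_i$ with generating support, possibly infinite. Set
$$q=\frac1\ell\sum_{i=1}^\ell\mu_i,\qquad \kappa_i=\sum_{j\ne i}\bigl(1-\mu_j(\id)\bigr)>0 .$$

\subsection{Profiles and truncation}
Fix $p\in[1,\infty)$ throughout, and write $\|\cdot\|$ for the $\ell^p$-norm. For a symmetric probability measure $\phi$ and a finitely supported real function $f$ on a group $G$, put
$$\nabla_yf(x)=f(yx)-f(x),\qquad \E_\phi(f)=\frac12\sum_y\phi(y)\|\nabla_yf\|^p .$$
The $L^p$-profile is
$$\Lambda_{p,G,\phi}(v)=\inf\{\E_\phi(f):\|f\|=1,\ |\supp f|\le v\},\qquad v\ge1 .$$
This is the isoperimetric profile for $p=1$ and the spectral profile for $p=2$. It is non-increasing, depends only on $\lfloor v\rfloor$, and starts at $\Lambda_{p,G,\phi}(1)=1-\phi(\id)\le 1$. Its inverse $\Lambda^{-1}(s)=\inf\{v\ge1:\Lambda(v)\le s\}$ is an integer or $+\infty$. We abbreviate $\Lambda_{p,\Gamma_i,\mu_i}$ to $\Lambda_{p,i}$.

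We write $f_1\asymp f_2$ when $f_1/f_2$ is bounded above and below by positive constants. This is stronger than the relation $\simeq$ of \cite{SZ}, which also allows the variable to be rescaled. Finitely supported measures with generating support all have $\asymp$-equivalent profiles, and $\Lambda_{p,G}$ denotes any one of these.

The following is the usual truncation by which Faber--Krahn inequalities are turned into Nash inequalities \cite{Gri,BCLS}.

\begin{lemma}\label{lem-trunc}
If $\Lambda_{p,G,\phi}(m)>0$, then for every finitely supported $f$ and every finite $A\subset G$,
$$\|f\one_A\|\le\left(\frac{\E_\phi(f)}{\Lambda_{p,G,\phi}(m)}\right)^{1/p}+\left(\frac{|A|}{m}\right)^{1/p}\|f\| .$$
\end{lemma}
\begin{proof}
Let $t=m^{-1/p}\|f\|$ and $h=(|f|-t)_+$. By Markov's inequality, $|\supp h|\le m$. Hence $\Lambda_{p,G,\phi}(m)\|h\|^p\le\E_\phi(h)\le\E_\phi(f)$. Now take norms in $|f|\one_A\le h+t\one_A$.
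\end{proof}

\section{Rooted gluings}

\subsection{Conjugates and a count of walks}\label{sec-walks}
Fix $i\le\ell'$ and write $G=\Gamma_i$. Let $N$ be the subgroup of those elements of $\Gamma$ that fix all but finitely many points of $G\subset X$. It is normalized by $G$ and contains every $\Gamma_j$ with $j\ne i$. It meets $G$ trivially, because $G$ is infinite. So each element of $\Gamma$ is uniquely of the form $g\tau$ with $g\in G$ and $\tau\in N$.

Let $\beta\ne\id$ be any element of some $\Gamma_j$, $j\ne i$. For $g\in G$, put $\beta_g=g^{-1}\beta g\in N$, so that
\begin{equation}\label{edge}
\beta\cdot g\tau=g\cdot\beta_g\tau .
\end{equation}
Let $\epsilon=\pm1$. Since $G$ fixes the point $\beta^{-\epsilon}o$ and $\beta$ fixes every point of $G\setminus\{o\}$,
\begin{equation}\label{marker}
\beta_g^{\epsilon}\text{ sends $\beta^{-\epsilon}o$ to $g^{-1}$, and fixes every point of $G\setminus\{g^{-1}\}$.}
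\end{equation}
For $K\subset N$ and $\tau\in K$, let
$$D_K(\tau)=\{g\in G:\ \beta_g\tau\in K\text{ or }\beta_g^{-1}\tau\in K\}.$$

\begin{lemma}\label{lem-walks}
If $n\ge1$ and $1\le|K|\le n!$, then $|D_K(\tau)|\le2n$ for some $\tau\in K$.
\end{lemma}
\begin{proof}
Suppose not. Fix $\tau_0\in K$ and consider the walks $\tau_k=\beta_{g_k}^{\epsilon_k}\tau_{k-1}$, $1\le k\le n$, that stay in $K$ and have $g_1,\dots,g_n$ distinct. At step $k$ there are more than $2n-(k-1)\ge2(n-k+1)$ choices for $g_k$. So there are more than $2^nn!$ such sequences $(g_k,\epsilon_k)_1^n$.

The signs and the endpoint $\tau_n$ determine the sequence. Indeed, by (\ref{marker}), $\tau_n\tau_0^{-1}$ sends $\beta^{-\epsilon_1}o$ to $g_1^{-1}$. This identifies $g_1$ and $\tau_1$, and we repeat from $\tau_1$. Hence $|K|>n!$, a contradiction.
\end{proof}

In a pocket extension the second paragraph just says that $\tau_n\tau_0^{-1}$ is the cycle $(*,g_1^{-1},\dots,g_n^{-1})$.

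\subsection{The main results}

\begin{theorem}[Lower bound]\label{th-low}
For every $i\le\ell'$ and every integer $n\ge1$,
\begin{equation}\label{low}
\Lambda_{p,\Gamma,q}(n!)\ge\frac{2}{8^p\,\ell}\min\bigl\{\kappa_i,\ \Lambda_{p,i}(2\cdot4^pn)\bigr\}.
\end{equation}
In particular, with $c_1=2\cdot8^{-p}\min\{1,\kappa_1,\dots,\kappa_{\ell'}\}$, $c_2=4^{-p-1}$ and $0<s\le1$,
\begin{equation}\label{low2}
\Lambda_{p,\Gamma,q}(v)\ge\frac{c_1s}{\ell}\quad\text{whenever}\quad v\le\max_{i\le\ell'}\ \bigl\lceil c_2\Lambda_{p,i}^{-1}(s)\bigr\rceil! .
\end{equation}
\end{theorem}

\begin{theorem}[Upper bound]\label{th-up}
Let $n_1,\dots,n_{\ell'}\ge1$ be integers and let $M=\sum_{i\le\ell'}n_i+\sum_{i>\ell'}|\Gamma_i|$. Then
\begin{equation}\label{up}
\Lambda_{p,\Gamma,q}\bigl((M+1)!\bigr)\le\frac1\ell\sum_{i\le\ell'}\Lambda_{p,i}(n_i).
\end{equation}
In particular, taking $n_i=\Lambda_{p,i}^{-1}(s)$,
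$$\Lambda_{p,\Gamma,q}(v)\le s\quad\text{whenever}\quad v\ge\Bigl(1+\sum_{i\le\ell'}\Lambda_{p,i}^{-1}(s)+\sum_{i>\ell'}|\Gamma_i|\Bigr)! .$$
\end{theorem}

\begin{theorem}\label{th-main}
For $v\ge1$, we have $\Lambda_{p,\Gamma,q}(v)\asymp\max_{i\le\ell'}\Lambda_{p,i}(L(v))$. In particular, for every infinite finitely generated group $G$,
$$\Lambda_{p,G_\circledast}(v)\asymp\Lambda_{p,G}\left(\frac{\log(1+v)}{\log(1+\log(1+v))}\right).$$
\end{theorem}

\begin{remark}
For $p=1,2$, these statements contain Theorems 4.7--4.10 and 4.15 of \cite{SZ}. Only $s\le1$ is of interest, since all profiles are at most $1$. The constant obtained in \cite{SZ} depends on the least weight that the $\mu_j$ give to a generator, whereas $c_1$ depends only on the weights $\mu_j(\id)$.
\end{remark}

\subsection{The test function and the upper bound}

\begin{proof}[Proof of Theorem \ref{th-up}]
For $i\le\ell'$, let $\psi_i$ be a function of norm $1$ on $\Gamma_i$ whose support $U_i$ has at most $n_i$ points. Right translation preserves $\E_{\mu_i}$, so we may assume that $\id\in U_i$. On $P=\prod_{i\le\ell'}\Gamma_i$, let $\psi(u)=\prod_i\psi_i(u_i)$. Its support is $U=\prod_i U_i$. An element $y\in\Gamma_j$ acts on $P$ by left multiplication in coordinate $j$ if $j\le\ell'$, and trivially if $j>\ell'$. Put
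$$W=\bigcup_{i\le\ell'}U_i^{-1}\cup\bigcup_{i>\ell'}\Gamma_i\subset X,\qquad H=\{\gamma\in\Gamma:\gamma x=x\text{ for all }x\notin W\},$$
and, for $u\in P$,
$$C_u=\{\gamma\in\Gamma:\ \gamma x=u_ix\text{ for all $i\le\ell'$ and $x\in\Gamma_i\setminus W$}\}.$$
The sets $C_u$ are disjoint, because no $\Gamma_i\setminus W$, $i\le\ell'$, is empty. Define $f=\psi(u)$ on $C_u$, and $f=0$ outside these sets.

If $u\in U$ and $x\in\Gamma_i\setminus W$, then neither $x$ nor $u_ix$ is $o$. So both are fixed by every $\Gamma_j$ with $j\ne i$. It follows that, for $u\in U$ and $y\in\bigcup_j\Gamma_j$,
$$C_u=u_1\cdots u_{\ell'}H\qquad\text{and}\qquad yC_u\subset C_{yu}.$$
In particular $\|f\|^p=|H|$. We also have
$$\|\nabla_yf\|^p=\sum_{\gamma\in\supp f}\Bigl(|f(y\gamma)-f(\gamma)|^p+|f(\gamma)|^p\,\one_{\{f(y^{-1}\gamma)=0\}}\Bigr).$$
Comparing with the same formula for $\psi$ gives $\|\nabla_yf\|^p=|H|\,\|\nabla_y\psi\|^p$. For $y\in\Gamma_j$, this is $|H|\,\|\nabla_y\psi_j\|^p$ if $j\le\ell'$, and $0$ otherwise. Therefore
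$$\E_q(f)/\|f\|^p=\frac1\ell\sum_{j\le\ell'}\E_{\mu_j}(\psi_j).$$
Finally, $|U_i|\le|W|\le M+1-\ell$, so
$$|\supp f|=|U|\,|H|\le|W|^{\ell'}\,|W|!\le(|W|+\ell')!\le(M+1)! .$$
Taking the infimum over the $\psi_i$ proves (\ref{up}).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{th-low}]
Keep the notation of Section \ref{sec-walks}. Put $m=2\cdot4^pn$ and $\lambda=\Lambda_{p,i}(m)$, which we may assume positive. Let $f$ be a function on $\Gamma$ with $\|f\|=1$ and $|\supp f|\le n!$. By averaging, we can choose $\beta\ne\id$ in $\bigcup_{j\ne i}\Gamma_j$ so that
\begin{equation}\label{beta}
\kappa_i\|\nabla_\beta f\|^p\le2\sum_{j\ne i}\E_{\mu_j}(f).
\end{equation}

Let $K$ be the set of $\tau\in N$ such that the coset $G\tau$ meets $\supp f$. Then $|K|\le n!$. Use Lemma \ref{lem-walks} to remove the elements of $K$ one at a time, each having at most $2n$ elements in $D_{K'}(\tau)$, where $K'$ is the set remaining just before $\tau$ is removed. Call this set $A_\tau=D_{K'}(\tau)$, and let
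$$A=\{g\tau:\ \tau\in K,\ g\in A_\tau\}.$$

If $\gamma=g\tau$ and $\beta\gamma$ both lie in $\supp f$, then one of them lies in $A$. Indeed, by (\ref{edge}), both $\tau$ and $\beta_g\tau$ are in $K$, and $g\in A_\sigma$ for whichever $\sigma$ of the two is removed first. So if $\gamma\in\supp f\setminus A$, then $f(\beta\gamma)=(f\one_A)(\beta\gamma)$. Hence, for every $\gamma\in\Gamma$,
$$|f(\gamma)|\le|(f\one_A)(\gamma)|+|(f\one_A)(\beta\gamma)|+|\nabla_\beta f(\gamma)| .$$
Taking norms gives
\begin{equation}\label{cover}
1\le2\|f\one_A\|+\|\nabla_\beta f\| .
\end{equation}

Next apply Lemma \ref{lem-trunc} on $G$ to each function $g\mapsto f(g\tau)$ and the set $A_\tau$. The energies of these functions add up to $\E_{\mu_i}(f)$, and $|A_\tau|/m\le4^{-p}$. By Minkowski's inequality in $\ell^p(K)$,
\begin{equation}\label{small}
\|f\one_A\|\le\bigl(\E_{\mu_i}(f)/\lambda\bigr)^{1/p}+\tfrac14 .
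\end{equation}

Together, (\ref{cover}) and (\ref{small}) give $1\le4(\E_{\mu_i}(f)/\lambda)^{1/p}+2\|\nabla_\beta f\|$. Raising to the power $p$ and using (\ref{beta}),
$$1\le2^{p-1}\Bigl(\frac{4^p}{\lambda}\E_{\mu_i}(f)+\frac{2^{p+1}}{\kappa_i}\sum_{j\ne i}\E_{\mu_j}(f)\Bigr)\le\frac{8^p\,\ell}{2\min\{\kappa_i,\lambda\}}\,\E_q(f).$$
This is (\ref{low}).

For (\ref{low2}), let $n$ be an integer with $1\le n-1<c_2\Lambda_{p,i}^{-1}(s)$. Then $2\cdot4^pn<\Lambda_{p,i}^{-1}(s)$, so $\Lambda_{p,i}(2\cdot4^pn)>s$, and (\ref{low}) gives $\Lambda_{p,\Gamma,q}(n!)\ge c_1s/\ell$. For $n=1$, use $\Lambda_{p,\Gamma,q}(1)=1-q(\id)\ge\kappa_i/\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Let $\Lambda^*=\max_{i\le\ell'}\Lambda_{p,i}$, and define $n$ by $n!\le v<(n+1)!$. By Stirling's formula, $n/L(v)\to1$ as $v\to\infty$. Apply (\ref{low}) with $n+1$, and apply (\ref{up}) with every $n_i$ equal to $\lfloor n/(2\ell)\rfloor$. For large $v$, this gives
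\begin{equation}\label{sandwich}
c\,\Lambda^*\bigl(CL(v)\bigr)\le\Lambda_{p,\Gamma,q}(v)\le\Lambda^*\bigl(cL(v)\bigr),
\end{equation}
with $c,C>0$ independent of $v$. By Proposition \ref{pro-doubling} below, $\Lambda^*$ is positive and both sides of (\ref{sandwich}) are comparable to $\Lambda^*(L(v))$. For $v\ge1$ in a bounded range, $\Lambda_{p,\Gamma,q}(v)$ and $\Lambda^*(L(v))$ are at most $1$ and, by monotonicity, bounded away from $0$. \qed

\section{The doubling property}\label{sec-doubling}
Since $L(Cv)/L(v)\to1$, the inner constants in (\ref{sandwich}) cannot be absorbed by rescaling $v$. The regularity that removes them appears as a hypothesis in \cite{Ers} and \cite{CD}. For $p=1$ and finitely supported measures it was recently proved by Mukherjee, as reported in \cite{Tail}. We have not seen that proof and claim no priority. We include an argument because we need every $p$ and arbitrary measures. The set $S$ below is a symmetry set, a standard tool of additive combinatorics \cite[Chapter 2]{TV}.

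\begin{proposition}\label{pro-doubling}
Let $\mu$ be a symmetric probability measure with generating support on an infinite finitely generated group $G$, and let $\Lambda=\Lambda_{p,G,\mu}$. There is $c>0$ such that $\Lambda(2v)\ge c\Lambda(v)>0$ for all $v\ge1$.
\end{proposition}
\begin{proof}
Choose a finite generating set $\Sigma\subset\supp\mu$. Put $\eta=\min_\Sigma\mu$, $k=\lceil2^{p+2}\rceil$ and $\delta=1/(6k)$. Since $\Lambda(1)>0$, it suffices to prove $\Lambda((1+\delta)v)\ge8^{-p}\eta\Lambda(v)$ and iterate. Suppose instead that some $f$ of norm $1$, with support $F$, satisfies
$$|F|\le(1+\delta)v,\qquad\E_\mu(f)<8^{-p}\eta\,\Lambda(v).$$
Then $|F|>v$, so $S=\{g:|F\cap Fg|>v\}$ is a finite symmetric set containing $\id$.

\emph{A translate of $S$ carries most of $f$.} Let $f_g(x)=f(x)f(xg)$. From
$$\nabla_yf_g(x)=\nabla_yf(x)\,f(yxg)+f(x)\,\nabla_yf(xg)$$
and Minkowski's inequality in $(x,g)$, we get $\sum_g\E_\mu(f_g)\le2^p\E_\mu(f)$. For $g\notin S$, the support of $f_g$ has at most $v$ points. Hence
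$$\sum_x|f(x)|^p\,\|f\one_{G\setminus xS}\|^p=\sum_{g\notin S}\|f_g\|^p\le\frac{2^p\E_\mu(f)}{\Lambda(v)}\le4^{-p}.$$
So some translate $B=xS$ has $\|f\one_{G\setminus B}\|\le1/4$, and thus $\|f\one_B\|\ge3/4$.

\emph{The set $S$ generates $G$.} For $y\in\Sigma$, we have $\|\nabla_yf\|\le(2\E_\mu(f)/\eta)^{1/p}\le1/4$. If $yB$ were disjoint from $B$, we would get $\|f\one_B\|\le\|\nabla_yf\|+\|f\one_{yB}\|\le1/2$. So $yB$ meets $B$, and $x^{-1}\Sigma x\subset S^2$.

\emph{The set $S$ is small.} Since $G$ is infinite, it has elements $g_r$ of $S$-length $3r$ for $0\le r<k$. The sets $g_rS$ are disjoint subsets of $S^{3k}$, so $k|S|\le|S^{3k}|$. The function $g\mapsto|F\setminus Fg|$ is subadditive and at most $\delta v$ on $S$. Hence $|F\cap Fg|\ge|F|/2$ on $S^{3k}$. As $\sum_g|F\cap Fg|=|F|^2$, we obtain $|S^{3k}|\le2|F|\le4v$.

Thus $|B|\le4v/k\le2^{-p}v$. Lemma \ref{lem-trunc} with $m=v$ now gives $\|f\one_B\|\le1/8+1/2<3/4$, a contradiction.
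\end{proof}

\end{document}
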